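\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vphi}{\varphi}

\title[A short proof of BMO-$h_1$ duality]{A short proof of BMO-$h_1$ duality for $\sigma$-finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caspers and Vos showed that the column and row BMO spaces of a modular Markov semigroup on a $\sigma$-finite von Neumann algebra are dual Banach spaces. Their proof relies on the structure and duality theory of $L_p$-modules. We obtain the same isometric dualities, with the same preduals, from Hilbert space duality, by writing the BMO-norm as a supremum of continuous seminorms on $L_2$. The argument also gives a predual for the intersection of the column and row spaces, and an atomic description of the preduals.
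\end{abstract}

\maketitle

\section{Introduction}

The duality between $H^1$ and BMO \cite{FS72} is a basic tool of harmonic analysis. One of its uses is to supply BMO with a weak-$\ast$ topology. With this topology, an end-point estimate $L_\infty\to\BMO$ that has been checked on trigonometric polynomials can be extended to all bounded functions. For this purpose it is enough to know that a suitable predual exists.

Non-commutative BMO spaces were studied for martingales by Pisier and Xu \cite{PX97}, and for Markov semigroups by Mei \cite{Mei08} and Junge and Mei \cite{JM12}. Given a Markov semigroup $\Phi=(\Phi_t)_{t\geq0}$ on a von Neumann algebra $\cM$, the column norm is
\[
\|x\|_{\BMO^c}=\sup_{t\geq0}\big\|\Phi_t(|x-\Phi_t(x)|^2)\big\|_\infty^{1/2}.
\]
In the tracial case preduals were constructed in \cite[Section 5.2.3]{JM12} and \cite[Appendix A]{JMP14}. Caspers \cite{Cas19} treated arbitrary faithful normal states, defining BMO by completion. Caspers and Vos \cite{CV22} then considered the larger spaces of $L_2$-elements with finite norm; we recall the definitions in Section \ref{Sect=Def}. Their main theorem is the following. (Numbered references to \cite{CV22} are to the corrected arXiv version.)

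\begin{thm}[{\cite[Theorem 1.1]{CV22}}]\label{Thm=Main}
Let $\cM$ be a von Neumann algebra with a faithful normal state $\vphi$, and let $\Phi$ be a $\vphi$-modular Markov semigroup on $\cM$. There are Banach spaces $h_1^r(\cM,\Phi)$, $h_1^c(\cM,\Phi)$ and linear isometric isomorphisms
\[
\BMO^c(\cM,\Phi)\cong h_1^r(\cM,\Phi)^*,\qquad \BMO^r(\cM,\Phi)\cong h_1^c(\cM,\Phi)^*.
\]
\end{thm}

The proof in \cite{CV22} follows \cite{JMP14}. It attaches a scale of $L_p$-modules to each $\Phi_t$, represents these as principal modules by the structure theorem of Junge and Sherman \cite{JS05}, makes the representations compatible in $p$, and deduces that the $L_\infty$-module is dual to the $L_1$-module. All this serves to show that one element of $L_2(\cM)$ has finite BMO-norm.

\vspace{0.3cm}

The purpose of this paper is to prove Theorem \ref{Thm=Main} without modules. We use the identity
\begin{equation}\label{Eqn=Intro}
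\|x\|_{\BMO^c}=\sup\big\{\|(x-\Phi_t(x))\,\Phi_t(b)^{1/2}\|_2 \ :\ t\geq0,\ b\in\cM^+,\ \vphi(b)\leq1\big\}.
\end{equation}
It holds for every $x\in L_2(\cM)$, whether or not the two sides are finite. For fixed $t$ and $b$, the expression inside the norm is a bounded linear function of $x\in L_2(\cM)$. So the triangle inequality is evident, and the duality follows from reflexivity of Hilbert space. The complete proof consists of Lemmas \ref{Lem=RN} and \ref{Lem=Dual} and Section \ref{Sect=Proof}. It uses only the basic properties of $L_1(\cM)$ and $L_2(\cM)$.

The journal version of \cite{CV22} also asserted that the intersection space $\BMO(\cM,\Phi)$ has a predual. The erratum \cite{CV23} reports a gap in that argument, concerning a compatible couple structure, and works with the column and row preduals instead. Our proof applies directly to the intersection and restores the assertion.

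\begin{thm}\label{Thm=Full}
In the setting of Theorem \ref{Thm=Main}, $\BMO(\cM,\Phi)$ is isometrically the dual of a quotient $h_1(\cM,\Phi)$ of $h_1^r(\cM,\Phi)\oplus_1h_1^c(\cM,\Phi)$. In particular, it is a Banach space.
\end{thm}

The ingredients have the following sources. Lemma \ref{Lem=RN} is a form of the classical Radon--Nikodym theorem for dominated functionals, which also appears as \cite[Lemma 4.11]{CV22}. Lemma \ref{Lem=Dual} is a Hilbert space case of the criterion of Dixmier, Ng and Kaijser \cite{Dix48,Ng71,Kai77}. Preduals and atoms for classical BMO and related spaces are obtained from that criterion in \cite{DGPSS20,DMSS20}. We prove both lemmas in full. In the tracial case, testing a BMO-norm against positive elements occurs in Mei's work on $H^1$-BMO duality \cite{Mei08,Mei12}, and the martingale analogue of \eqref{Eqn=Intro} underlies \cite{JMu07}. The definition of the preduals, and the initial representation of a functional by an element of $L_2$, are as in \cite{CV22}. Our contribution is to show that \eqref{Eqn=Intro} holds for a state and for unbounded $x$, and that it replaces all of the module theory.

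The paper \cite{CV22} goes on to an interpolation theorem and to multipliers on $SU_q(2)$. We do not reprove those results, but we shorten the complementation and extension arguments on which they depend. As in \cite{CV22}, we make no claim that the preduals are Hardy spaces defined by square functions.

\vspace{0.3cm}

\noindent\textit{Structure of the paper.} Section \ref{Sect=Prelim} lists the standard facts that we use. Section \ref{Sect=Lemmas} contains the two lemmas, and Section \ref{Sect=BMO} proves Theorems \ref{Thm=Main} and \ref{Thm=Full}. Section \ref{Sect=Cons} treats atoms, conditional expectations and normal extensions; it is not needed for the two theorems.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{General notation}
Inner products are linear in the second variable, and $\cong$ stands for a linear isometric isomorphism. A \emph{quotient map} between Banach spaces is a linear map that sends the open unit ball onto the open unit ball. A bounded linear map whose adjoint is an isometry is a quotient map \cite[Theorem 4.13]{Rud91}.

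\subsection{$L_p$-spaces of $\sigma$-finite von Neumann algebras}
Throughout, $\cM$ is a von Neumann algebra with a faithful normal state $\vphi$. We write $L_p=L_p(\cM)$ for the Haagerup or, equivalently, the Connes--Hilsum spaces. The density of $\vphi$ is $D\in L_1^+$, so that $\vphi(a)=\Tr(Da)$. We use H\"older's inequality, the cyclicity of $\Tr$ and the following facts; see \cite[Chapters II and IV]{Terp81} and \cite[Section 1]{JX03}.
\begin{enumerate}
\item[(L1)] The pairing $\Tr(ha)$ identifies $L_1$ with $\cM_*$, isometrically and preserving order. The space $L_2$ is a Hilbert space for $\langle x,y\rangle=\Tr(x^*y)$, and $\|x^*\|_2=\|x\|_2$.
\item[(L2)] Left multiplication represents $\cM$ faithfully on $L_2$. Its image is the commutant of the right multiplications.
\item[(L3)] For $p=1,2$, the subspaces $D^{1/p}\cM$ and $\cM D^{1/p}$ are dense in $L_p$.
\end{enumerate}
By (L3), the maps $x\mapsto D^{1/2}x$ and $x\mapsto xD^{1/2}$ from $L_2$ to $L_1$ are injective. Since $\vphi$ is faithful, $c\mapsto D^{1/2}cD^{1/2}$ is then injective on $\cM$. For $h\in L_1$ we put
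\[
\|h\|_\infty=\begin{cases}\|c\| & \text{if } h=D^{1/2}cD^{1/2}\text{ with }c\in\cM,\\ \infty&\text{if there is no such }c.\end{cases}
\]
Finally, let
\[
\cS=\{b\in\cM^+:\vphi(b)\leq1\}.
\]

\section{Two duality lemmas}\label{Sect=Lemmas}

The first lemma detects boundedness of a positive element of $L_1$ by scalar tests.

\begin{lem}\label{Lem=RN}
For every $h\in L_1^+$ we have $\|h\|_\infty=\sup_{b\in\cS}\Tr(hb)$ in $[0,\infty]$.
\end{lem}

\begin{proof}
Call the supremum $C$. Suppose that $h=D^{1/2}cD^{1/2}$ with $c\in\cM$. For $b\in\cS$, the vector $\xi=D^{1/2}b^{1/2}$ has $\|\xi\|_2^2=\vphi(b)\leq1$, and $\Tr(hb)=\langle\xi,c\xi\rangle\leq\|c\|$. Thus $C\leq\|h\|_\infty$.

Conversely, suppose that $C<\infty$. For $a\in\cM$,
\[
\|h^{1/2}a\|_2^2=\Tr(haa^*)\leq C\vphi(aa^*)=C\|D^{1/2}a\|_2^2 .
\]
By (L3), $D^{1/2}a\mapsto h^{1/2}a$ extends to an operator on $L_2$ of norm at most $C^{1/2}$. This operator commutes with right multiplications, so by (L2) it is left multiplication by some $v\in\cM$ with $\|v\|^2\leq C$. Taking $a=1$ gives $h^{1/2}=vD^{1/2}$. Hence $h=D^{1/2}v^*vD^{1/2}$ and $\|h\|_\infty\leq C$.
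\end{proof}

The second lemma concerns Hilbert spaces only.

\begin{lem}\label{Lem=Dual}
Let $R_i:H\to K$, $i\in I$, be bounded linear maps between Hilbert spaces such that
\[
\|x\|_X:=\sup_{i\in I}\|R_ix\|\geq\|x\|_H,\qquad x\in H.
\]
Let $X$ be the normed space $\{x\in H:\|x\|_X<\infty\}$, and let $X_*$ be the norm closure of $\{f|_X:f\in H^*\}$ in $X^*$. Then evaluation gives $X\cong(X_*)^*$.
\end{lem}

\begin{proof}
The evaluation map $X\to(X_*)^*$ is contractive, and it is injective because $H^*$ separates points. Let $\psi\in(X_*)^*$. Since $\|f|_X\|_{X^*}\leq\|f\|_{H^*}$ and $H$ is reflexive, there is an $x\in H$ with
\[
\psi(f|_X)=f(x),\qquad f\in H^*.
\]
Take $f=\langle\xi,R_i(\cdot)\rangle$, where $i\in I$ and $\|\xi\|_K\leq1$. Then $\|f|_X\|_{X^*}\leq1$, so $|\langle\xi,R_ix\rangle|\leq\|\psi\|$. Taking the supremum over $\xi$ and $i$ shows that $x\in X$ and $\|x\|_X\leq\|\psi\|$. By density, $\psi$ is evaluation at $x$ on all of $X_*$.
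\end{proof}

\section{BMO spaces and their preduals}\label{Sect=BMO}

\subsection{Markov semigroups and BMO spaces}\label{Sect=Def}
The definitions in this subsection are those of \cite[Section 4.1]{CV22}.

\begin{defi}
A \emph{Markov semigroup} is a point-strongly continuous semigroup $\Phi=(\Phi_t)_{t\geq0}$ of normal unital completely positive maps on $\cM$ with
\[
\vphi(\Phi_t(a)b)=\vphi(a\Phi_t(b)),\qquad a,b\in\cM,\ t\geq0.
\]
It is \emph{$\vphi$-modular} if each $\Phi_t$ commutes with the modular group of $\vphi$.
\end{defi}

Fix a $\vphi$-modular Markov semigroup $\Phi$. The definition of BMO involves the contractions $\Phi_t^{(p)}$ on $L_p$, $p=1,2$, which are determined by
\begin{equation}\label{Eqn=Ext}
\Phi_t^{(p)}\big(D^{\theta/p}aD^{(1-\theta)/p}\big)=D^{\theta/p}\Phi_t(a)D^{(1-\theta)/p},\qquad a\in\cM,\ 0\leq\theta\leq1;
\end{equation}
see \cite[Theorem 5.1, Proposition 5.5]{HJX10}. By \eqref{Eqn=Ext} and (L3), $\Phi_t^{(2)}(x^*)=\Phi_t^{(2)}(x)^*$. Moreover,
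\begin{equation}\label{Eqn=Sym}
\Tr(\Phi_t^{(1)}(h)b)=\Tr(h\Phi_t(b)),\qquad h\in L_1,\ b\in\cM.
\end{equation}
Indeed, for $h=Da$ this is the symmetry of $\Phi_t$, and such $h$ are dense. In particular $\Phi_t^{(1)}$ is positive. In the same way, symmetry shows that $\Phi_t^{(2)}$ is self-adjoint.

The subspace
\[
L_2^\circ=\{x\in L_2:\|\Phi_t^{(2)}(x)\|_2\to0\text{ as }t\to\infty\}
\]
is closed and invariant under $x\mapsto x^*$. For $x\in L_2$ put
\[
\|x\|_{\BMO^c}=\sup_{t\geq0}\big\|\Phi_t^{(1)}\big(|x-\Phi_t^{(2)}(x)|^2\big)\big\|_\infty^{1/2},\qquad \|x\|_{\BMO^r}=\|x^*\|_{\BMO^c}.
\]
The spaces $\BMO^c=\BMO^c(\cM,\Phi)$ and $\BMO^r=\BMO^r(\cM,\Phi)$ consist of the $x\in L_2^\circ$ for which the respective quantity is finite. Their intersection is formed in $L_1$:
\[
\BMO=\BMO(\cM,\Phi)=D^{1/2}\,\BMO^c\ \cap\ \BMO^r\,D^{1/2}.
\]
Each $z\in\BMO$ is uniquely of the form $z=D^{1/2}z_c=z_rD^{1/2}$ with $z_c\in\BMO^c$ and $z_r\in\BMO^r$. One sets $\|z\|_{\BMO}=\max\{\|z_c\|_{\BMO^c},\|z_r\|_{\BMO^r}\}$.

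\subsection{Preduals of the column and row spaces}\label{Sect=Proof}
For $t\geq0$ and $b\in\cS$, define bounded linear operators on $L_2$ by
\[
R^c_{t,b}(x)=\big(x-\Phi_t^{(2)}(x)\big)\,\Phi_t(b)^{1/2},\qquad
R^r_{t,b}(x)=\Phi_t(b)^{1/2}\,\big(x-\Phi_t^{(2)}(x)\big).
\]

\begin{prop}\label{Prop=Norm}
For every $x\in L_2$,
\[
\|x\|_{\BMO^c}=\sup_{t\geq0,\,b\in\cS}\|R^c_{t,b}(x)\|_2,\qquad
\|x\|_{\BMO^r}=\sup_{t\geq0,\,b\in\cS}\|R^r_{t,b}(x)\|_2 .
\]
If $x\in L_2^\circ$, then both quantities are at least $\|x\|_2$.
\end{prop}

\begin{proof}
Put $y=x-\Phi_t^{(2)}(x)$. By Lemma \ref{Lem=RN} and \eqref{Eqn=Sym},
\[
\|\Phi_t^{(1)}(y^*y)\|_\infty=\sup_{b\in\cS}\Tr\big(\Phi_t^{(1)}(y^*y)\,b\big)
=\sup_{b\in\cS}\Tr\big(y^*y\,\Phi_t(b)\big)=\sup_{b\in\cS}\|y\,\Phi_t(b)^{1/2}\|_2^2 .
\]
This gives the column formula. The row formula follows from $R^r_{t,b}(x)=R^c_{t,b}(x^*)^*$. For the last statement, take $b=1$ and let $t\to\infty$.
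\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Main}]
By Proposition \ref{Prop=Norm}, Lemma \ref{Lem=Dual} applies to $H=L_2^\circ$ and the operators $R^c_{t,b}:L_2^\circ\to L_2$, and it has $X=\BMO^c$. So $h_1^r:=X_*$ satisfies $\BMO^c\cong(h_1^r)^*$. The operators $R^r_{t,b}$ give $h_1^c$ in the same way.
\end{proof}

\begin{rem}\label{Rem=Same}
These are the preduals of \cite{CV22}, with the same pairing. Indeed, the elements of $(L_2^\circ)^*$ are the functionals $x\mapsto\Tr(xy)$ with $y\in L_2^\circ$. So $h_1^r$ is the completion of $L_2^\circ$ for
\[
\|y\|_{h_1^r}=\sup\{|\Tr(xy)|:x\in\BMO^c,\ \|x\|_{\BMO^c}\leq1\},
\]
which is the definition given there.

Although the proof did not need it, this seminorm is a norm, because $\BMO^c$ is dense in $L_2^\circ$. To see this, note that $P=\Phi_s^{(2)}=(\Phi_{s/2}^{(2)})^2$ is a positive contraction. Thus $\|P^n(1-P)\|\to0$, and so $(1-P)L_2\subseteq L_2^\circ$. Also $\|R^c_{t,b}(aD^{1/2})\|_2\leq2\|a\|\vphi(\Phi_t(b))^{1/2}\leq2\|a\|$ for $a\in\cM$. Hence $(1-P)(\cM D^{1/2})\subseteq\BMO^c$. By (L3), the $L_2$-closure of $\BMO^c$ contains $x-\Phi_s^{(2)}(x)$ for all $x\in L_2^\circ$. Now let $s\to\infty$.
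\end{rem}

\subsection{A predual of the intersection}

\begin{proof}[Proof of Theorem \ref{Thm=Full}]
Let
\[
H=\{(u,v)\in L_2^\circ\oplus L_2^\circ:D^{1/2}u=vD^{1/2}\},\qquad \|(u,v)\|_H^2=\tfrac12\big(\|u\|_2^2+\|v\|_2^2\big).
\]
By H\"older's inequality this is a closed subspace, hence a Hilbert space. By Proposition \ref{Prop=Norm}, Lemma \ref{Lem=Dual} applies to the family of all operators
\[
(u,v)\mapsto R^c_{t,b}(u),\qquad (u,v)\mapsto R^r_{t,b}(v),\qquad t\geq0,\ b\in\cS,
\]
and $z\mapsto(z_c,z_r)$ is an isometry of $\BMO$ onto the resulting space $X$. Thus $\BMO\cong(h_1)^*$ with $h_1:=X_*$.

Define a contraction $Q:h_1^r\oplus_1h_1^c\to\BMO^*$ by $Q(f,g)(z)=f(z_c)+g(z_r)$. Pairs of $L_2$-bounded functionals are dense in its domain and are mapped into $h_1$. So $Q$ takes values in $h_1$. As a map into $h_1$, it has the adjoint
\[
\BMO\to\BMO^c\oplus_\infty\BMO^r,\qquad z\mapsto(z_c,z_r).
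\]
This adjoint is an isometry, so $Q$ is a quotient map.
\end{proof}

\begin{rem}
Since $Q$ is onto, a net $z^\lambda$ converges to $z$ in $\sigma(\BMO,h_1)$ if and only if $z_c^\lambda\to z_c$ and $z_r^\lambda\to z_r$ weak-$\ast$. So the topology introduced in \cite[Remark 4.8]{CV22} in place of a weak-$\ast$ topology is the weak-$\ast$ topology of the predual $h_1$. We did not need $h_1^r$ and $h_1^c$ to embed into a common space.
\end{rem}

\section{Consequences}\label{Sect=Cons}

\subsection{Atoms}
Call $\alpha\in L_2$ an \emph{atom} if
\[
\alpha=(1-\Phi_t^{(2)})\big(\Phi_t(b)^{1/2}\xi\big)\qquad\text{for some } t\geq0,\ b\in\cS,\ \|\xi\|_2\leq1.
\]
By Remark \ref{Rem=Same}, atoms belong to $L_2^\circ\subseteq h_1^r$.

\begin{prop}
Every $f\in h_1^r$ is a norm convergent sum $\sum_n\lambda_n\alpha_n$ with atoms $\alpha_n$ and $(\lambda_n)\in\ell_1$. Moreover, $\|f\|_{h_1^r}$ is the infimum of $\sum_n|\lambda_n|$ over these representations. The same holds for $h_1^c$ with the adjoints of atoms.
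\end{prop}

\begin{proof}
Since $\Phi_t^{(2)}$ is self-adjoint and commutes with $x\mapsto x^*$, an atom satisfies $\Tr(x\alpha)=\Tr(R^c_{t,b}(x)\xi)$. By Proposition \ref{Prop=Norm}, $\|x\|_{\BMO^c}=\sup_\alpha|\Tr(x\alpha)|$. So the summation map $\ell_1(\{\text{atoms}\})\to h_1^r$ is a contraction with isometric adjoint, and hence a quotient map. Taking adjoints gives the statement for $h_1^c$.
\end{proof}

\subsection{Conditional expectations}
The interpolation theorem \cite[Theorem 1.3]{CV22} is obtained there by inserting the next statement, \cite[Proposition 4.13]{CV22}, into the reduction argument of \cite{Cas19}.

Let $\cN\subseteq\cM$ be a von Neumann subalgebra with a $\vphi$-preserving conditional expectation $\cE$. We use the standard inclusions $L_p(\cN)\subseteq L_p(\cM)$, which respect products, adjoints, $\Tr$ and $D$. The extension $\cE^{(2)}$ is the orthogonal projection onto $L_2(\cN)$, and the extensions $\cE^{(p)}$ satisfy the bimodule property with respect to factors from the spaces $L_q(\cN)$; see \cite[Section 2]{JX03}.

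\begin{prop}
If $\Phi_t(\cN)\subseteq\cN$ for all $t$, then $\BMO(\cN,\Phi)\subseteq\BMO(\cM,\Phi)$ isometrically, and $\cE^{(1)}$ restricts to a contractive projection onto this subspace.
\end{prop}

\begin{proof}
The self-adjoint operator $\Phi_t^{(2)}$ leaves $L_2(\cN)$ invariant, so it commutes with $\cE^{(2)}$. Hence $\cE^{(2)}$ preserves $L_2^\circ$, and it commutes with $R^c_{t,b}$ for $b\in\cS\cap\cN$. Proposition \ref{Prop=Norm}, applied in both algebras, gives
\[
\|\cE^{(2)}x\|_{\BMO^c(\cN,\Phi)}\leq\|x\|_{\BMO^c(\cM,\Phi)},\qquad x\in L_2(\cM).
\]
For $x\in L_2(\cN)$ the reverse inequality is immediate from the definition of $\|\cdot\|_\infty$. The same holds for rows. Finally, $\cE^{(1)}z=D^{1/2}\cE^{(2)}(z_c)=\cE^{(2)}(z_r)D^{1/2}$ for $z\in\BMO(\cM,\Phi)$.
\end{proof}

\subsection{Normal extensions}
The following is a general form of the extension step for multipliers in \cite[Lemma 1.6]{JMP14} and \cite[Lemma 5.16]{CV22}.

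\begin{prop}\label{Prop=Normal}
Let $T:\cM\to L_1$ be linear and $\sigma$-weak/weak continuous. Let $\mathcal A\subseteq\cM$ be a $\sigma$-weakly dense $\ast$-subalgebra such that $T(\mathcal A)\subseteq\BMO$ and $\|Ta\|_{\BMO}\leq C\|a\|$ for $a\in\mathcal A$. Then $T$ is a weak-$\ast$/weak-$\ast$ continuous map $\cM\to\BMO$ of norm at most $C$.
\end{prop}

\begin{proof}
For $a\in\cM$, the functional $z\mapsto\Tr(za)=\Tr(z_c\,aD^{1/2})$ belongs to $h_1$. So the inclusion $\BMO\subseteq L_1$ is weak-$\ast$/weak continuous. The closed ball $B$ of radius $C$ in $\BMO$ is weak-$\ast$ compact by Theorem \ref{Thm=Full}. Therefore it is weakly compact in $L_1$, and the two topologies agree on $B$. By Kaplansky's density theorem, $T$ maps the unit ball of $\cM$ into $B$. For $f\in h_1$, the functional $f\circ T$ is then $\sigma$-weakly continuous on the unit ball of $\cM$, and hence normal.
\end{proof}

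For the Fourier--Schur multipliers $\tilde T_m$ of \cite{CV22}, take $\mathcal A=\mathrm{Pol}(SU_q(2))$ and $T(a)=D^{1/2}\tilde T_m^{(2)}(aD^{1/2})$, where $\tilde T_m^{(2)}$ is the bounded extension to $L_2$. This map is $\sigma$-weak/weak continuous. Proposition \ref{Prop=Normal} thus extends their BMO estimate from $\mathcal A$ to the whole von Neumann algebra, with the same constant.

\end{document}
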